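\documentclass{article}
\usepackage[USenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=$(\roman*)$,itemsep=1pt}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\forces}{\Vdash}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\NSf}{\mathrm{NS}_{f}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Pomo}{\mathcal{P}(\omega_1)}
\newcommand{\diacol}{\diamondsuit(\omega_1^{{<}\omega})}
\newcommand{\Qmax}{\mathbb{Q}_{\mathrm{max}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tc}{tc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
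\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmh}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{queh}[thmh]{Question}

\title{A Short Way to Force ``$\mathrm{NS}_{\omega_1}$ is $\omega_1$-dense''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lietz's theorem that ``$\NS$ is $\omega_1$-dense'' can be forced from large cardinals by semiproper forcing. The proof uses neither $\Qmax$, nor the Asper\'o-Schindler forcing, nor the Strong Reflection Principle. Its main ingredient is an explicit forcing with countable conditions that freezes $\NS$. We need only an inaccessible $\kappa$ which is a limit of ${<}\kappa$-strongly compact cardinals.
\end{abstract}

\section{Introduction}

\subsection{History of the problem}

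Ulam asked how many countably complete nonprincipal filters on $\omega_1$ it takes to measure every subset of $\omega_1$. Taylor \cite{taylor} showed that $\omega_1$ many normal filters suffice exactly if there is a normal uniform $\omega_1$-dense ideal on $\omega_1$. The first candidate for such an ideal is the nonstationary ideal $\NS$. It is \emph{$\omega_1$-dense} if there are $\omega_1$ many stationary sets such that every stationary subset of $\omega_1$ contains one of them modulo $\NS$. Woodin obtained this by forcing with $\Qmax$ over a model of determinacy.

\begin{thmh}[Woodin, {\cite[Chapter 6]{woodin}}]
If it is consistent that there are infinitely many Woodin cardinals, then it is consistent that $\NS$ is $\omega_1$-dense.
\end{thmh}

Weaker saturation properties were known to be forceable over models of $\mathrm{ZFC}$ with large cardinals. Foreman-Magidor-Shelah \cite{fms} made $\NS$ saturated by semiproper forcing, and Shelah \cite{shelahideals} made $\Pomo/\NS$, below a stationary set, isomorphic to the completion of $\Col(\omega,{<}\omega_2)$. For density, the problem stayed open much longer.

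\begin{queh}[Woodin, {\cite[Chapter 11, Question 18 b)]{woodinold}}]
Does some large cardinal hypothesis imply that a semiproper forcing makes $\NS$ $\omega_1$-dense?
\end{queh}

\begin{thmh}[Lietz, \cite{lietz}]\label{lietzthm}
Let $\kappa$ be an inaccessible limit of ${<}\kappa$-supercompact cardinals. Then some stationary set preserving forcing makes $\NS$ $\omega_1$-dense. Given an additional supercompact cardinal below $\kappa$, the forcing can be chosen semiproper.
\end{thmh}

We prove the following.

\begin{thmh}\label{mainthm}
Let $\kappa$ be an inaccessible limit of ${<}\kappa$-strongly compact cardinals. Then there is a semiproper forcing $\PP$ with
\[V^\PP\models\text{``$\NS$ is $\omega_1$-dense''}.\]
\end{thmh}

A ${<}\kappa$-supercompact cardinal is ${<}\kappa$-strongly compact, and semiproper forcings preserve stationary subsets of $\omega_1$. So Theorem \ref{mainthm} implies both parts of Theorem \ref{lietzthm}, and the additional supercompact cardinal is not needed.

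\subsection{Comparison with Lietz's proof}

We keep Lietz's overall plan. Fix a witness $f$ of Woodin's principle $\diacol$. It provides stationary sets $S_b$, $b\in\omega_1^{<\omega}$, which are to become dense. A forcing \emph{freezes} $\NS$ if it preserves $f$ and makes every old subset of $\omega_1$ either nonstationary or a superset of some $S_b$ modulo $\NS$. One iterates such forcings, interleaved with forcings for a reflection principle. The plan has two hard parts.

\begin{enumerate}
\item \emph{Finding a freezing forcing.} In \cite{lietz} one first makes $\NS$ saturated. One then applies a $\diamondsuit$-version of the Asper\'o-Schindler forcing \cite{as} to a new variant of $\Qmax$, which is analyzed with indiscernibles and $M_1^\sharp$. We instead attach to countably many nodes $b$ one promise each, of the form ``$S_b\subseteq t(b)$ on a club''. A branch which leaves a countable set of nodes at a finite level is subject to only finitely many of the promises. For this reason countably many promises can be kept at once, and the whole argument takes about a page (Section \ref{freezesection}).
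\item \emph{Preserving $f$ at limits.} In \cite{lietz} this rests on two iteration theorems from the companion paper \cite{lietziteration}, one for $f$-semiproper forcings and one for iterations which force the Strong Reflection Principle over and over. Our conditions come with an explicit set $E_p\subseteq\omega_1$ which says where their promises hold. This lets us get by with Levy collapses and a single fusion argument (Section \ref{iterationsection}), which also proves semiproperness.
\end{enumerate}

Both parts use the same lemma on enlarging countable structures, Lemma \ref{catch}.

The forcing of Section \ref{freezesection} and its use in the limit step are what is new here. The notions of $f$-stationary set, $f$-slim structure and freezing are taken from \cite{lietz}, where the basic facts about $\diacol$ are attributed to Woodin. The idea of carrying through the iteration a structure which avoids the sets that the remaining condition is going to kill is that of Lietz's respectful forcings \cite{lietziteration}. Lemmas \ref{reflect} and \ref{catch} adapt arguments of Foreman-Magidor-Shelah \cite{fms} and Shelah's semistationary reflection \cite[XIII \S1]{shelahbook}. Clubs are added as in Baumgartner-Harrington-Kleinberg \cite{bhk}. Limits are taken with Donder's version \cite{fuchs} of Shelah's revised countable support, and we use the customary case distinction by cofinality.

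No result of \cite{lietz} or \cite{lietziteration} is assumed. What we quote is standard and is stated in Section \ref{notationsection}. We do not treat the further results of \cite{lietz} on the forcing axiom $\mathrm{QM}$.

\section{Notation}\label{notationsection}

Stronger conditions are smaller. The phrase ``there is a generic $G$ such that $\varphi$'' means that some condition forces $\varphi$.

For countable $X\prec H_\theta$ we write $\delta^X=X\cap\omega_1$. We write $X\sqsubseteq Y$ if $X\subseteq Y$ and $\delta^X=\delta^Y$. A forcing $\PP$ is \emph{semiproper} if for all large regular $\theta$, for club many countable $X\prec H_\theta$ and all $p\in\PP\cap X$, some $q\leq p$ forces $X\sqsubseteq X[\dot G]$. Here $X[G]=\{\tau^G\mid\tau\in X\text{ a name}\}$. The following holds whether or not $G$ is generic over $X$.

\begin{fact}[see {\cite[III \S2]{shelahbook}}]\label{hullfact}
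Suppose $\theta$ is regular and uncountable, $\QQ\in X\prec H_\theta$ and $G$ is $\QQ$-generic over $V$. Then $X\cup\{G\}\subseteq X[G]\prec H_\theta[G]=H_\theta^{V[G]}$. If $\theta'$ is regular and uncountable and $\QQ\in H_{\theta'}\in X$, then $X[G]\cap H_{\theta'}[G]=(X\cap H_{\theta'})[G]$.
\end{fact}

A cardinal $\mu<\kappa$ is \emph{${<}\kappa$-strongly compact} if it is $\lambda$-strongly compact for all $\lambda\in[\mu,\kappa)$. By Levy-Solovay \cite{ls}, this is preserved by forcings of size ${<}\mu$.

\begin{fact}[see {\cite[Theorem 22.17]{kanamori}}]\label{compactfact}
If $\mu$ is $\lambda$-strongly compact, then there is an ultrapower embedding $j\colon V\to M$ with critical point $\mu$ and ${}^\omega M\subseteq M$ such that every subset of $M$ of size ${\leq}\lambda$ is contained in some $W'\in M$ with $|W'|^M<j(\mu)$.
\end{fact}

We treat iterations as in \cite{fuchs}; see \cite{vas} for a detailed account. An iteration is a sequence of complete Boolean algebras $\BB_\alpha$, each a complete subalgebra of the later ones. The least element of $\BB_\alpha$ above $p$ is $\pi_\alpha(p)$, and $G_\alpha$ denotes a $\BB_\alpha$-generic filter. In $V[G_\alpha]$, the quotients $\BB_\beta/G_\alpha$ form an iteration with projections induced by the $\pi_\beta$. Forcing with $\BB_\beta/G_\alpha$ amounts to extending $G_\alpha$ to some $G_\beta$. We use the same letter for $p\in\BB_\beta$ and its class in $\BB_\beta/G_\alpha$. This class is nonzero iff $\pi_\alpha(p)\in G_\alpha$.

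\begin{defn}
Let $\lambda$ be a limit ordinal. A \emph{thread} is a sequence $\langle p^\beta\mid\beta<\lambda\rangle$ of nonzero $p^\beta\in\BB_\beta$ with $\pi_\beta(p^\gamma)=p^\beta$ for $\beta\leq\gamma<\lambda$. Let $P_\lambda$ be the set of threads which are eventually constant or satisfy $p^\beta\forces\cf(\lambda)=\omega$ for some $\beta<\lambda$, ordered coordinatewise. The \emph{RCS limit} $\BB_\lambda$ is the completion of $P_\lambda$.
\end{defn}

The earlier algebras are identified with complete subalgebras of $\BB_\lambda$ via the eventually constant threads. For a thread $p\in P_\lambda$ we have $\pi_\beta(p)=p^\beta$ and $p=\bigwedge_{\beta<\lambda}\pi_\beta(p)$. We call $\BB_\lambda$ a \emph{direct limit} if all threads in $P_\lambda$ are eventually constant.

\begin{fact}[Baumgartner, see \cite{fuchs} or {\cite[Theorem 16.30]{jech}}]\label{ccfact}
Suppose $\kappa$ is regular and uncountable, $|\BB_\alpha|<\kappa$ for all $\alpha<\kappa$, and $\BB_\lambda$ is a direct limit for $\lambda=\kappa$ and for stationarily many $\lambda<\kappa$. Then $\BB_\kappa$ is $\kappa$-c.c.
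\end{fact}

The next lemma is a case of the factor property of RCS limits. We include the proof.

\begin{lemm}\label{threadlemm}
Let $\BB_\lambda$ be an RCS limit and $\alpha<\lambda$. In $V[G_\alpha]$, suppose $\alpha=\alpha_0<\alpha_1<\cdots$ is cofinal in $\lambda$ and $q_n\in\BB_{\alpha_n}/G_\alpha$ are nonzero with $\pi_{\alpha_n}(q_{n+1})=q_n$ for all $n<\omega$. Then the $q_n$ have a nonzero lower bound in $\BB_\lambda/G_\alpha$.
\end{lemm}

\begin{proof}
Choose names for the $\alpha_n$ and for representatives of the $q_n$, and let $r\in G_\alpha$ force the hypotheses. For $\alpha\leq\beta<\lambda$ let $q^\beta\in\BB_\beta$ be the Boolean value of
\[\text{``$r\in\dot G_\alpha$ and $\pi_\beta(\dot q_n)\in\dot G_\beta$ for all $n$''}.\]
Then $r$ forces that the class of $q^\beta$ is $\bigwedge_n\pi_\beta(\dot q_n)$, which equals $\pi_\beta(\dot q_n)$ for any $n$ with $\dot\alpha_n\geq\beta$. So for $\beta\leq\gamma<\lambda$, $r$ forces that $\pi_\beta(q^\gamma)$ and $q^\beta$ have the same class. Both lie below $r$, hence they are equal. As $q^\alpha=r$ forces $\cf(\lambda)=\omega$, the $q^\beta$ determine a thread in $P_\lambda$. Its class is the lower bound we want.
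\end{proof}

\section{$\diacol$ and Reflection}\label{diamondsection}

\subsection{Slim structures}

Let $\TT=\omega_1^{<\omega}$. Call $D\subseteq\TT$ \emph{dense} if it is closed under extensions and every node has an extension in $D$. For example,
\[D(\gamma)=\{b\in\TT\mid\text{some entry of $b$ is larger than }\gamma\}\]
is dense for $\gamma<\omega_1$. Throughout, $f$ is a function on $[\omega,\omega_1)$ with $f(\alpha)\colon\omega\to\alpha$ for all $\alpha$. We say $f(\alpha)$ \emph{meets} $D$ if it has an initial segment in $D$. Note that if $f(\alpha)$ meets $D(\gamma)$ then $\gamma<\alpha$. For $b\in\TT$ let
\[S_b=\{\alpha\in[\omega,\omega_1)\mid b\subseteq f(\alpha)\}.\]

\begin{defn}\label{diadefn}\leavevmode
\begin{enumerate}
\item $S\subseteq\omega_1$ is \emph{$f$-stationary} if for every sequence $\langle D_\xi\mid\xi<\omega_1\rangle$ of dense sets there is an infinite $\alpha\in S$ such that $f(\alpha)$ meets $D_\xi$ for all $\xi<\alpha$. The subsets of $\omega_1$ which are not $f$-stationary form $\NSf$.
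\item $E\subseteq\omega_1$ is \emph{full} if $E\cap S_b$ is $f$-stationary for all $b\in\TT$.
\item $f$ \emph{witnesses} $\diacol$ if $\omega_1$ is full. A forcing \emph{preserves} $f$ if it forces that $f$ witnesses $\diacol$.
\item For regular $\theta\geq\omega_2$, a countable $X\prec H_\theta$ is \emph{slim} if $f\in X$ and $f(\delta^X)$ meets every dense $D\in X$.
\end{enumerate}
\end{defn}

In a forcing extension we read these definitions with $\omega_1^V$. If $\omega_1^V=\sup_{n<\omega}\gamma_n$, then the sets $D(\gamma_n)$ show that no set is $f$-stationary. Hence a forcing which preserves $f$ preserves $\omega_1$. Also note that slimness of $X$ depends only on $X\cap H_{\omega_2}$.

\begin{prop}\label{basic}\leavevmode
\begin{enumerate}
\item\label{avoid} If $X$ is slim and $N\in X\cap\NSf$, then $\delta^X\notin N$.
\item\label{exist} If $S$ is $f$-stationary, $\theta\geq\omega_2$ is regular and $x\in H_\theta$, then there is a slim $X\prec H_\theta$ with $x\in X$ and $\delta^X\in S$.
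\item\label{ideal} $\NSf$ contains $\NS$ and is closed under subsets and countable unions.
\item\label{cone} If $S$ is $f$-stationary, then there is $b\in\TT$ such that $S\cap S_d$ is $f$-stationary for all $d\supseteq b$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{avoid} $X$ contains a sequence $\langle D_\xi\mid\xi<\omega_1\rangle$ witnessing $N\in\NSf$, and $D_\xi\in X$ for $\xi<\delta^X$.

\ref{exist} Take a continuous $\in$-chain $\langle X_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary substructures of $H_\theta$ with $f,x\in X_0$. Let $\langle D_\xi\mid\xi<\omega_1\rangle$ list the dense sets in its union. There is a club $C$ of $\alpha$ such that $\delta^{X_\alpha}=\alpha$ and every dense set in $X_\alpha$ is listed before $\alpha$. Choose an infinite $\alpha\in S$ such that $f(\alpha)$ meets $D_\xi\cap D(\min(C\setminus(\xi+1)))$ for all $\xi<\alpha$. Then $\alpha\in C$, and $X_\alpha$ works.

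\ref{ideal} This follows from \ref{avoid} and \ref{exist}, letting $x$ be the club or the countable sequence in question.

\ref{cone} Otherwise $D=\{d\mid S\cap S_d\in\NSf\}$ is dense. Take a slim $X$ with $S,D\in X$ and $\delta^X\in S$, and take $d\in D$ with $d\subseteq f(\delta^X)$. Then $d\in X$, so $\delta^X\in S\cap S_d\in X\cap\NSf$. This contradicts \ref{avoid}.
\end{proof}

Let $\CC$ be the $\sigma$-closed forcing which adds a function $f$ as above by its countable initial segments.

\begin{lemm}\label{addf}
Suppose $X\prec H_\theta$ is countable with $\CC\in X$, and $r\in\CC\cap X$, $b\in\TT\cap X$. Then some $r^\ast\leq r$ forces, for the generic $f$, that $X[\dot G]$ is slim, $X\sqsubseteq X[\dot G]$ and $b\subseteq f(\delta^X)$. In particular, the generic $f$ witnesses $\diacol$.
\end{lemm}

\begin{proof}
Choose $r=r_0\geq r_1\geq\cdots$ and $b=b_0\subsetneq b_1\subsetneq\cdots$, all in $X$, with two properties. Every dense open subset of $\CC$ in $X$ contains some $r_n$. For every name $\dot D\in X$ for a dense subset of $\TT$ there is $n$ with $r_n\forces b_n\in\dot D$. By elementarity, each of these countably many requirements can be met in one step. Now $\bigcup_nr_n$ has domain $[\omega,\delta^X)$. Let $r^\ast$ extend it by the value $\bigcup_nb_n$ at $\delta^X$. The last assertion follows by putting into $X$ a name for a given $\omega_1$-sequence of dense sets.
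\end{proof}

\begin{lemm}\label{closedlemm}
Suppose $X\prec H_\chi$ is slim, $\QQ\in X$ is $\sigma$-closed and $r\in\QQ\cap X$. Then some $r^\ast\leq r$ forces that $X[\dot G]$ is slim and $X[\dot G]\cap V=X$.
\end{lemm}

\begin{proof}
If $s\in\QQ\cap X$ and $\dot D\in X$ names a dense subset of $\TT$, then the set $\{d\mid\exists s'\leq s\ (s'\forces d\in\dot D)\}$ is dense and lies in $X$. So some $s'\leq s$ in $X$ forces that $f(\delta^X)$ meets $\dot D$. Build a descending sequence in $\QQ\cap X$ below $r$ which does this for every such $\dot D$ and enters every dense open subset of $\QQ$ in $X$. Let $r^\ast$ be a lower bound.
\end{proof}

\begin{cor}\label{closedcor}
Let $G$ be generic for a $\sigma$-closed forcing.
\begin{enumerate}
\item\label{closedone} Every $f$-stationary set of $V$ is $f$-stationary in $V[G]$.
\item\label{closedtwo} Suppose $\cS\subseteq[H_\theta]^\omega$ is, in $V$, a stationary set of slim structures. In $V[G]$, let $\langle Z_\alpha\mid\alpha<\omega_1\rangle$ be a continuous increasing chain of countable sets with union $H_\theta^V$. Then $\{\alpha\mid Z_\alpha\in\cS\wedge\delta^{Z_\alpha}=\alpha\}$ is $f$-stationary in $V[G]$.
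\end{enumerate}
\end{cor}

\begin{proof}
Suppose $r$ forces that the set in question is in $\NSf$. Take a slim $X\prec H_\chi$, $\chi$ large, which contains $r$, the forcing and all relevant names. For \ref{closedone} choose it with $\delta^X$ in the given set, and for \ref{closedtwo} with $X\cap H_\theta\in\cS$. Let $G$ contain the $r^\ast$ of Lemma \ref{closedlemm}. In \ref{closedtwo} we get $Z_{\delta^X}=X[G]\cap H_\theta^V=X\cap H_\theta$. So in both cases $\delta^X=\delta^{X[G]}$ lies in the set in question, contradicting Proposition \ref{basic}\ref{avoid} for $X[G]$.
\end{proof}

\subsection{Catching sets}

From now on $\kappa$ is inaccessible and $\Theta>2^\kappa$ is regular.

\begin{defn}
\emph{$f$-reflection below $\kappa$} is the following statement. Whenever $\theta\in[\omega_2,\kappa)$ is regular and $\cS\subseteq[H_\theta]^\omega$ is a stationary set of slim structures, there is $e\colon\omega_1\to H_\theta$ such that
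\[R(\cS,e)=\{\alpha<\omega_1\mid\exists Z\in\cS\ (\delta^Z=\alpha\wedge Z\subseteq e[\alpha])\}\]
is $f$-stationary.
\end{defn}

\begin{lemm}\label{reflect}
If $\mu<\kappa$ is ${<}\kappa$-strongly compact, then $\Col(\omega_1,{<}\mu)$ forces $f$-reflection below $\kappa$.
\end{lemm}

\begin{proof}
Let $G$ be generic, let $\theta,\cS$ be given in $V[G]$, and put $H=H_\theta^{V[G]}$. Choose a set $W\in V$ of names with $\mu\leq|W|<\kappa$ and $H\subseteq\{\tau^G\mid\tau\in W\}$. By Fact \ref{compactfact}, take $j\colon V\to M$ and $W'\in M$ with $j[W]\subseteq W'$ and $|W'|^M<j(\mu)$. Let $K$ be generic over $V[G]$ for the $\sigma$-closed forcing $\Col(\omega_1,[\mu,j(\mu)))$, and lift $j$ to $j\colon V[G]\to M[G][K]$. Note that $j(f)=f$.

As $W'$ has size at most $\omega_1$ in $M[G][K]$, this model contains a map $e\colon\omega_1\to j(H)$ with $j[H]\subseteq\ran(e)$. In $V[G][K]$ let
\[Z_\alpha=\{x\in H\mid j(x)\in e[\alpha]\}.\]
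These sets form a continuous increasing chain of countable sets with union $H$. By Corollary \ref{closedcor}\ref{closedtwo}, $S=\{\alpha\mid Z_\alpha\in\cS\wedge\delta^{Z_\alpha}=\alpha\}$ is $f$-stationary in $V[G][K]$. If $\alpha\in S$, then $j(Z_\alpha)=j[Z_\alpha]$ witnesses $\alpha\in R(j(\cS),e)$. So $R(j(\cS),e)$ is $f$-stationary in $V[G][K]$, and hence in the inner model $M[G][K]$. Now apply the elementarity of $j$.
\end{proof}

Reflection enters the rest of the paper only through the next lemma.

\begin{lemm}\label{catch}
Assume $f$-reflection below $\kappa$. Let $\QQ\in H_\kappa$ be a forcing which preserves $\omega_1$, let $\dot\cA$ be a $\QQ$-name for a subset of $\Pomo$ and let $E\subseteq\omega_1$. Suppose that
\begin{itemize}
\item[$(\ast)$] for every $f$-stationary $S\subseteq E$, some condition of $\QQ$ forces that $S\cap A$ is $f$-stationary for some $A\in\dot\cA$.
\end{itemize}
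Let $X\prec H_\Theta$ be slim with $\QQ,\dot\cA,E\in X$ and $\delta^X\in E$. Then there are a $\QQ$-generic $G$ and, in $V[G]$, a slim $Y\prec H_\Theta[G]$ such that
\begin{enumerate}
\item\label{catchone} $X\sqsubseteq Y$ and $G\in Y$,
\item\label{catchtwo} $\delta^X\in A$ for some $A\in\dot\cA^G\cap Y$ and
\item\label{catchthree} $\sup(Y\cap\nu)=\sup(X\cap\nu)$ for every inaccessible $\nu\in X$ with $|\QQ|<\nu$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\theta=(2^{|\tc(\QQ)|+\omega_1})^+<\kappa$. Then $\QQ\in H_\theta\in X$ and $\QQ$ forces $2^{\omega_1}<\theta$. Call a slim $Z\prec H_\theta$ \emph{good} if for some generic $G$ there are in $V[G]$ a slim $Z'\prec H_\theta[G]$ and $A\in\dot\cA^G$ with
\[Z\sqsubseteq Z',\qquad G,A\in Z'\qquad\text{and}\qquad\delta^Z\in A.\]
Let $\cS$ be the set of slim $Z\prec H_\theta$ with $\delta^Z\in E$ which are not good. We have $\cS\in X$.

\begin{claim}
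$\cS$ is nonstationary.
\end{claim}

\begin{proof}
Otherwise there is $e$ such that $S=R(\cS,e)\subseteq E$ is $f$-stationary. By $(\ast)$ there are a generic $G$ and $A\in\dot\cA^G$ such that $S\cap A$ is $f$-stationary in $V[G]$. There, take a slim $Z'\prec H_\theta[G]$ with $e,G,A\in Z'$ and $\alpha=\delta^{Z'}\in S\cap A$. Some $Z\in\cS$ satisfies $\delta^Z=\alpha$ and $Z\subseteq e[\alpha]\subseteq Z'$. Then $Z$ is good, a contradiction.
\end{proof}

So $X$ contains a club disjoint from $\cS$, and $X\cap H_\theta$ belongs to this club. Thus $X\cap H_\theta$ is good, say as witnessed by $G,Z',A$. In $V[G]$ let
\[Y=\{g(A)\mid g\in X[G]\text{ is a function with domain }\Pomo\}.\]
By Fact \ref{hullfact} and the Tarski-Vaught test, $X[G]\cup\{A\}\subseteq Y\prec H_\Theta[G]$. Any element of $Y\cap H_{\omega_2}^{V[G]}$ is $g(A)$ for some $g\colon\Pomo\to H_{\omega_2}^{V[G]}$ in $X[G]$. Such a $g$ lies in
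\[X[G]\cap H_\theta[G]=(X\cap H_\theta)[G]\subseteq Z'.\]
Hence $Y\cap H_{\omega_2}^{V[G]}\subseteq Z'$. It follows that $\delta^Y=\delta^X$ and that $Y$ is slim. This gives \ref{catchone} and \ref{catchtwo}.

For \ref{catchthree}, suppose $g(A)\in Y\cap\nu$. As $\nu$ is inaccessible in $V[G]$, the ordinal $\sup(\ran(g)\cap\nu)$ is below $\nu$. It lies in $X[G]$, so it has a name in $X$ which is forced to be below $\nu$. Since $|\QQ|<\nu$, the supremum of the possible values of this name is in $X\cap\nu$, and it is at least $g(A)$.
\end{proof}

\section{A Forcing That Freezes $\NS$}\label{freezesection}

In this section $f$ witnesses $\diacol$. If $t$ is a partial function from $\TT$ to $\Pomo$, we think of $t(b)$ as the promise that $S_b\subseteq t(b)$ on a club. The set of ordinals at which all promises hold is
\[E_t=\omega_1\setminus\bigcup_{b\in\dom(t)}\bigl(S_b\setminus t(b)\bigr).\]

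\begin{defn}\label{Fdefn}
A condition in $\FF$ is a triple $p=(t,N,c)$ such that
\begin{enumerate}[label=$(\FF.\roman*)$,leftmargin=*]
\item $t$ is a countable partial function from $\TT\setminus\{\emptyset\}$ to $\Pomo$ and $E_t$ is full,
\item $N\in\NSf$ and
\item $c$ is a closed bounded subset of $\omega_1$ with $0\in c$.
\end{enumerate}
Let $E_p=E_t\setminus N$ and $\mathrm{ht}(p)=\max(c)$. We put $(t',N',c')\leq p$ iff $t\subseteq t'$, $N\subseteq N'$, $c'$ end-extends $c$ and $c'\setminus c\subseteq E_p$.
\end{defn}

Each $E_p$ is full, and $p'\leq p$ implies $E_{p'}\subseteq E_p$. In particular the order is transitive. The weakest condition is $(\emptyset,\emptyset,\{0\})$.

\begin{lemm}\label{Flemm}
Let $p\in\FF$.
\begin{enumerate}
\item\label{Fclub} $p$ has extensions of arbitrarily large height, and $p$ forces that $E_p$ contains a club in $\omega_1^V$.
\item\label{Fpromise} If $S\subseteq E_p$ is $f$-stationary, then there are $p'\leq p$ and $b\in\TT$ with $E_{p'}\cap S_b\subseteq S$. Hence $p'$ forces $S_b\subseteq S\bmod\NS$.
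\item\label{Fbound} Suppose $p_0\geq p_1\geq\cdots$ and $\delta=\sup_n\mathrm{ht}(p_n)$ lies in every $E_{p_n}$. Then the $p_n$ have a lower bound.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $p=(t,N,c)$.

\ref{Fclub} Any element of the unbounded set $E_p$ above $\max(c)$ can be added to $c$. So the union of the third coordinates of the generic filter is a club. If $p$ is in the filter, then the part of this club above $\max(c)$ is contained in $E_p$.

\ref{Fpromise} By Proposition \ref{basic}\ref{cone}, choose $b$ such that $S\cap S_d$ is $f$-stationary for all $d\supseteq b$. As $\dom(t)$ is countable, we may extend $b$ so that $b\neq\emptyset$ and $b\notin\dom(t)$. Let $t'=t\cup\{(b,S)\}$, so that $E_{t'}=E_t\setminus(S_b\setminus S)$. If $d$ is incomparable with $b$, then $E_{t'}\cap S_d=E_t\cap S_d$. If $d$ is comparable with $b$, then $E_{t'}\cap S_d\supseteq S\cap S_{b\cup d}$. Thus $E_{t'}$ is full and $p'=(t',N,c)$ works.

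\ref{Fbound} Write $p_n=(t_n,N_n,c_n)$ and $t_\omega=\bigcup_nt_n$. The triple
\[\Bigl(t_\omega,\ \bigcup_nN_n,\ \bigcup_nc_n\cup\{\delta\}\Bigr)\]
is a lower bound, provided that $E_{t_\omega}$ is full. So let $b\in\TT$. Choose $\gamma<\omega_1$ which is not an entry of any node in $\dom(t_\omega)$, and let $d=b^\frown\langle\gamma\rangle$. Every node of $\dom(t_\omega)$ which is comparable with $d$ is an initial segment of $b$. There are only finitely many such nodes, so they all lie in one $\dom(t_n)$. Then $E_{t_\omega}\cap S_d=E_{t_n}\cap S_d$, which is an $f$-stationary subset of $E_{t_\omega}\cap S_b$.
\end{proof}

\begin{thm}\label{freeze}
Assume $f$-reflection below $\kappa$. Then $\FF$ preserves $f$. In $V^\FF$, every $S\in\Pomo\cap V$ is nonstationary or contains some $S_b$ modulo $\NS$.
\end{thm}

\begin{proof}
Let $p_0\in\FF$, $b\in\TT$ and names $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ for dense subsets of $\TT$ be given. Take a slim $X_0\prec H_\Theta$ containing these objects and $\FF$, with $\delta=\delta^{X_0}\in E_{p_0}\cap S_b$. Write $\delta=\{\xi_n\mid n<\omega\}$. We construct slim structures $X_0\sqsubseteq X_1\sqsubseteq\cdots$ and conditions $p_0\geq p_1\geq\cdots$ such that
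\begin{enumerate}[label=$(p.\roman*)$,leftmargin=*]
\item $p_n\in X_n\prec H_\Theta$ and $\delta\in E_{p_n}$,
\item $\mathrm{ht}(p_{n+1})>\xi_n$ and $p_{n+1}$ forces that $f(\delta)$ meets $\dot D_{\xi_n}$.
\end{enumerate}
Given $X_n$ and $p_n$, consider
\[\cA=\{E_{p}\cap S_d\mid p\leq p_n\wedge\mathrm{ht}(p)>\xi_n\wedge p\forces d\in\dot D_{\xi_n}\}\in X_n.\]
Every $f$-stationary $S\subseteq E_{p_n}$ has a subset in $\cA$. Indeed, Lemma \ref{Flemm}\ref{Fpromise} gives $p'\leq p_n$ and $b'$ with $E_{p'}\cap S_{b'}\subseteq S$, and we can extend $p'$ to $p$ and $b'$ to $d$ as in the definition of $\cA$. All members of $\cA$ are $f$-stationary. So $(\ast)$ of Lemma \ref{catch} holds for the trivial forcing, $\cA$ and $E_{p_n}$. We obtain a slim $X_{n+1}\sqsupseteq X_n$ and $A\in\cA\cap X_{n+1}$ with $\delta\in A$. By elementarity, $A=E_{p_{n+1}}\cap S_d$ for some $p_{n+1},d\in X_{n+1}$ as in the definition of $\cA$. This completes the construction.

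As $p_n\in X_n$, we have $\mathrm{ht}(p_n)<\delta$, so the heights converge to $\delta$. By Lemma \ref{Flemm}\ref{Fbound} the $p_n$ have a lower bound. It forces that $f(\delta)$ meets $\dot D_\xi$ for all $\xi<\delta$. Since $\delta\in S_b$, this shows that $\FF$ preserves $f$.

Finally, let $S\subseteq\omega_1$ and $p=(t,N,c)\in\FF$. If $S\cap E_p$ is $f$-stationary, apply Lemma \ref{Flemm}\ref{Fpromise} to this set. Otherwise $(t,N\cup(S\cap E_p),c)$ extends $p$ and forces $S\in\NS$ by Lemma \ref{Flemm}\ref{Fclub}.
\end{proof}

\section{Iterating the Freezing Forcing}\label{iterationsection}

Assume now that $\kappa$ is a limit of ${<}\kappa$-strongly compact cardinals.

\begin{defn}
The iteration $\vec\BB=\langle\BB_\alpha\mid\alpha\leq\kappa\rangle$ is defined as follows.
\begin{enumerate}
\item $\BB_0$ is the completion of $\CC$, and $f$ is the function it adds.
\item If $\alpha$ is even (this includes $0$ and limits), then $\BB_{\alpha+1}$ is the completion of $\BB_\alpha\ast\dot\Col(\omega_1,{<}\mu_\alpha)$, where $\mu_\alpha$ is the least ${<}\kappa$-strongly compact cardinal above $|\BB_\alpha|$.
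\item If $\alpha$ is odd, then $\BB_{\alpha+1}$ is the completion of $\BB_\alpha\ast\dot\FF$.
\item At limits we take RCS limits.
\end{enumerate}
\end{defn}

As $\kappa$ is inaccessible, we can arrange $\BB_\alpha\in H_\kappa$ for $\alpha<\kappa$. We consider the sets $P_\lambda$ and the identifications made at successor steps to be part of $\vec\BB\in H_\Theta$. By Lemma \ref{reflect}, $f$-reflection below $\kappa$ holds in $V[G_\alpha]$ for odd $\alpha$. That $\FF$ is defined there is part of the following theorem, which we prove by induction along the construction.

\begin{thm}\label{preserve}
For all $\lambda\leq\kappa$, $\BB_\lambda$ forces that $f$ witnesses $\diacol$.
\end{thm}

For $\lambda=0$ this is Lemma \ref{addf}. The successor steps are Corollary \ref{closedcor}\ref{closedone} and Theorem \ref{freeze}. So fix a limit $\lambda\leq\kappa$ and assume the theorem below $\lambda$. We can choose an odd $\alpha<\lambda$ such that one of the following holds.
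\begin{itemize}[leftmargin=4.5em]
\item[Case 1:] $\BB_\alpha$ forces $\cf(\lambda)\leq\omega_1$.
\item[Case 2:] $\lambda$ is inaccessible, $|\BB_\beta|<\lambda$ for all $\beta<\lambda$, and $\alpha=1$.
\end{itemize}
Indeed, if $\cf(\lambda)\leq|\BB_\beta|$ for some $\beta<\lambda$, then the next collapse puts us in Case 1. Otherwise $\cf(\lambda)>|\BB_\beta|\geq|\beta|$ for all $\beta<\lambda$. Then $\lambda$ is regular and a limit of the inaccessibles $\mu_\beta$, so we are in Case 2. Note that $\lambda=\kappa$ falls under Case 2.

We regard a $\BB_\lambda$-name $\dot D\in V$ for a subset of $\TT$ as the function from $\TT$ to $\BB_\lambda$ which sends $d$ to the Boolean value of ``$d\in\dot D$''. Then $p\forces d\in\dot D$ just means $p\leq\dot D(d)$, which can be expressed in every extension of $V$.

\begin{defn}
Let $\beta\in[\alpha,\lambda)$ be odd and work in $V[G_\beta]$.
\begin{enumerate}
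\item A condition $u\in\FF$ \emph{guides} $p\in P_\lambda$ if $u\leq\pi_{\beta+1}(p)$ in $\BB_{\beta+1}/G_\beta$, the completion of $\FF$.
\item A \emph{$\beta$-position} is a triple $(X,p,u)$ such that $X\prec H_\Theta[G_\beta]$ is slim and contains $\vec\BB,\lambda,\beta,G_\beta,p,u$, the condition $u$ guides $p\in P_\lambda$, and $\delta^X\in E_u$.
\end{enumerate}
\end{defn}

Observe that $p$ has a guide in $V[G_\beta]$ iff $\pi_\beta(p)\in G_\beta$. The next lemma moves a position to a later stage and meets one dense set on the way.

\begin{lemm}\label{step}
In $V[G_\beta]$, let $(X,p,u)$ be a $\beta$-position. Let $\gamma\in X$ be odd with $\beta<\gamma<\lambda$, and let $\dot D\in X$ be a $\BB_\lambda$-name for a dense subset of $\TT$. Then some condition in $\BB_\gamma/G_\beta$ forces that there is a $\gamma$-position $(Y,p',u')$ with
\begin{enumerate}
\item\label{stepone} $X\sqsubseteq Y$ and $p'\leq p$,
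\item\label{steptwo} $p'\forces d\in\dot D$ for some $d\subseteq f(\delta^X)$ and
\item\label{stepthree} $\sup(Y\cap\lambda)=\sup(X\cap\lambda)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\QQ=\BB_\gamma/G_\beta$. It preserves $\omega_1$ by the induction hypothesis. Let $\dot\cA\in X$ be a $\QQ$-name for the following family of $V[G_\gamma]$:
\[\cA=\{E_{u'}\cap S_d\mid\exists p'\in P_\lambda\ (p'\leq p\wedge u'\text{ guides }p'\wedge p'\forces d\in\dot D)\}.\]

\begin{claim}
In $V[G_\beta]$, $(\ast)$ of Lemma \ref{catch} holds for $\QQ$, $\dot\cA$ and $E_u$.
\end{claim}

\begin{proof}
Let $S\subseteq E_u$ be $f$-stationary. By Lemma \ref{Flemm}\ref{Fpromise} there are $v\leq u$ and $b$ such that $v$ forces $S_b\subseteq S\bmod\NS$. As $v\leq\pi_{\beta+1}(p)$, there is a generic $G_\lambda\supseteq G_\beta$ which contains both $v$ and $p$. Pick $d\supseteq b$ in $\dot D^{G_\lambda}$, and pick $p'\in G_\lambda\cap P_\lambda$ below $p$ with $p'\forces d\in\dot D$. In $V[G_\gamma]$, $p'$ has a guide $u'$. There the set $A=E_{u'}\cap S_d\in\cA$ is $f$-stationary, because $E_{u'}$ is full. Moreover $A\subseteq S_b\subseteq S\bmod\NS$. So $S\cap A$ is $f$-stationary in $V[G_\gamma]$.
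\end{proof}

Lemma \ref{catch} yields a generic $G_\gamma\supseteq G_\beta$, a slim $Y\prec H_\Theta[G_\gamma]$ with $X\sqsubseteq Y$ and $G_\gamma\in Y$, and $A\in\cA\cap Y$ with $\delta^X\in A$. By elementarity there are witnesses $p',u',d\in Y$ to $A\in\cA$. Since $\delta^X\in E_{u'}\cap S_d$, the triple $(Y,p',u')$ is a $\gamma$-position satisfying \ref{stepone} and \ref{steptwo}.

In Case 2, \ref{stepthree} is Lemma \ref{catch}\ref{catchthree}. In Case 1, $X$ contains a map $h\colon\omega_1\to\lambda$ with cofinal range, and both suprema are equal to $\sup h[\delta^X]$.
\end{proof}

\begin{lemm}\label{fusion}
In $V[G_\alpha]$, let $(X,p,u)$ be an $\alpha$-position and let $\dot D_n\in X$, $n<\omega$, be $\BB_\lambda$-names for dense subsets of $\TT$. Then there is a generic $G_\lambda\supseteq G_\alpha$ such that $p\in G_\lambda$ and $f(\delta^X)$ meets $\dot D_n^{G_\lambda}$ for all $n$.
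\end{lemm}

\begin{proof}
Work in $V[G_\alpha]$. Let $\lambda'=\sup(X\cap\lambda)$ and choose odd ordinals $\alpha=\alpha_0<\alpha_1<\cdots$ in $X$ which are cofinal in $\lambda'$. We define $q_n\in\BB_{\alpha_n}/G_\alpha$ together with names for triples $(X_n,p_n,u_n)$ such that $q_n$ forces
\[\text{``$(X_n,p_n,u_n)$ is an $\alpha_n$-position, $X\sqsubseteq X_n$ and $\sup(X_n\cap\lambda)=\lambda'$''}.\]
Start with $q_0=1$ and $(X,p,u)$. Let $q_{n+1}\in\BB_{\alpha_{n+1}}/G_\alpha$ be the Boolean value of the statement that $q_n$ is in the generic filter and there is an $\alpha_{n+1}$-position as in Lemma \ref{step} for $(X_n,p_n,u_n)$ and $\dot D_n$. Let $(X_{n+1},p_{n+1},u_{n+1})$ name such a position. Lemma \ref{step} says precisely that $\pi_{\alpha_n}(q_{n+1})=q_n$.

By Lemma \ref{threadlemm}, applied to $\lambda'$, there is a generic $G_\lambda\supseteq G_\alpha$ which contains all $q_n$. Evaluate the names by it. We get $p=p_0\geq p_1\geq\cdots$ such that $p_{n+1}$ forces some initial segment of $f(\delta^X)$ into $\dot D_n$. So the following claim finishes the proof.

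\begin{claim}
$p_n\in G_\lambda$ for all $n$.
\end{claim}

\begin{proof}
For $m\geq n$ we have $p_m\leq p_n$, and $\pi_{\alpha_m}(p_m)\in G_\lambda$ because $p_m$ has a guide in $V[G_{\alpha_m}]$. Hence $\pi_\beta(p_n)\in G_\lambda$ for all $\beta<\lambda'$.

Suppose the thread $p_n$ is eventually constant. The least $\beta$ with $p_n\in\BB_\beta$ lies in $X_n\cap\lambda\subseteq\lambda'$, so $p_n=\pi_\beta(p_n)\in G_\lambda$.

Otherwise $\pi_\beta(p_n)$ forces $\cf(\lambda)=\omega$ for some $\beta\in[\alpha,\lambda)$, so we are in Case 1. This condition is nonzero in $\BB_\beta/G_\alpha$, and $\BB_\beta/G_\alpha$ preserves $\omega_1$. Therefore $\cf(\lambda)$ cannot be $\omega_1$ in $V[G_\alpha]$, so it is $\omega$. Then $X$ contains a cofinal $\omega$-sequence in $\lambda$, and $\lambda'=\lambda$. By genericity, $p_n=\bigwedge_{\beta<\lambda}\pi_\beta(p_n)\in G_\lambda$.
\end{proof}
\end{proof}

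\begin{proof}[Proof of Theorem \ref{preserve}, limit step]
Let $p\in P_\lambda$, $b\in\TT$ and names $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ for dense subsets of $\TT$ be given. Take $G_\alpha$ containing $\pi_\alpha(p)$ and a guide $u$ of $p$ in $V[G_\alpha]$. As $E_u$ is full, Proposition \ref{basic}\ref{exist} gives an $\alpha$-position $(X,p,u)$ with $\delta^X\in S_b$ such that $X$ contains the sequence of names. By Lemma \ref{fusion}, some extension of $p$ forces that $f(\delta^X)$ meets $\dot D_\xi$ for all $\xi<\delta^X$. Thus $\BB_\lambda$ forces that $S_b$ is $f$-stationary.
\end{proof}

\section{Forcing ``$\NS$ is $\omega_1$-dense''}

The next two lemmas show that $\PP=\BB_\kappa$ witnesses Theorem \ref{mainthm}.

\begin{lemm}
$\BB_\kappa$ forces that $\NS$ is $\omega_1$-dense.
\end{lemm}

\begin{proof}
All $\BB_\beta$ preserve $\omega_1$, so $\BB_\lambda$ is a direct limit whenever $\cf(\lambda)=\omega_1$. Also $\BB_\kappa$ is a direct limit, since the earlier algebras have size ${<}\kappa$. By Fact \ref{ccfact}, $\BB_\kappa$ is $\kappa$-c.c.

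Let $G$ be generic. By Theorem \ref{preserve} and Proposition \ref{basic}\ref{ideal}, the $\omega_1$ many sets $S_b$ are stationary in $V[G]$. Let $S\subseteq\omega_1$ be stationary in $V[G]$. By the chain condition, $S\in V[G_\alpha]$ for some odd $\alpha<\kappa$. As $S$ is stationary in $V[G_{\alpha+1}]$, Theorem \ref{freeze} shows that $S_b\subseteq S\bmod\NS$ holds there for some $b$. This remains true in $V[G]$.
\end{proof}

For semiproperness we have to turn an arbitrary countable structure into a position. This is possible because $f$ is generic and no condition of $\FF$ makes a promise at the root of $\TT$.

\begin{lemm}
$\BB_\kappa$ is semiproper.
\end{lemm}

\begin{proof}
Let $X\prec H_\Theta$ be countable with $\vec\BB\in X$, let $\delta=\delta^X$ and let $p\in X$ be a condition. We may assume $p\in P_\kappa$. We use the terminology of Section \ref{iterationsection} for $\lambda=\kappa$ and $\alpha=1$.

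The algebra $\BB_1$ is the completion of $\CC\times\Col(\omega_1,{<}\mu_0)$. By elementarity, $X$ contains a condition $(r,s)\leq\pi_1(p)$ in this product, a name $\dot u$ and an ordinal $\xi<\omega_1$ such that $(r,s)$ forces
\[\text{``$\dot u=(\dot t,\dot N,\dot c)$ guides $p$, and no node in $\dom(\dot t)$ begins with $\xi$''}.\]
Apply Lemma \ref{addf} to $X$, $r$ and the node $\langle\xi\rangle$. In the resulting extension $V[G_0]$, apply Lemma \ref{closedlemm} to $X[G_0]$ and $s$. We obtain $G_1$ containing $(r,s)$ such that $X[G_1]$ is slim, $X\sqsubseteq X[G_1]$ and $f(\delta)$ begins with $\xi$.

Let $u=(t,N,c)$ be the value of $\dot u$. No node of $\dom(t)$ is an initial segment of $f(\delta)$, so $\delta\in E_t$. By Proposition \ref{basic}\ref{avoid}, $\delta\notin N$. Hence $(X[G_1],p,u)$ is a $1$-position.

For every $\BB_\kappa$-name $\tau\in X$ for a countable ordinal, $X$ contains a name for $D(\tau)$. By Lemma \ref{fusion}, there is a $\BB_\kappa$-generic $G$ containing $p$ such that $f(\delta)$ meets $D(\tau^G)$ for all these $\tau$. Then $\tau^G<\delta$ for all these $\tau$, that is, $X\sqsubseteq X[G]$. Some $q\leq p$ forces this.
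\end{proof}

This completes the proof of Theorem \ref{mainthm}, and with it that of Theorem \ref{lietzthm}.

\end{document}
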